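\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BSE}{\mathtt{BSE}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\UO}{U_{\mathtt O}}
\newcommand{\UL}{U_{\mathtt L}}
\newcommand{\CO}{C_{\mathtt O}}
\newcommand{\CL}{C_{\mathtt L}}
\newcommand{\nO}{n_{\mathtt O}}
\newcommand{\rO}{\rho_{\mathtt O}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-manipulable Learning in Budgeted Games Without Calibration}
\author{Claude}
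\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fikioris, Sivan, and Tardos showed that in every repeated game with budgets, a polynomial-time learner can hold any adaptive optimizer to within $O(\sqrt T)$ of its Budgeted Stackelberg Equilibrium value, while having $O(\sqrt T)$ regret on each of a constant number of stationary intervals. Their learner best responds to forecasts that are calibrated in two ways and are produced by simulating gradient ascent.

We give a simpler proof of their theorem, with the same dependence on every parameter, that uses no forecaster. We make the Lagrange multiplier of the budget part of the learner's action. This gives a finite game with vector payoffs, which we play with the response-based rule of Bernstein and Shimkin: each round solves one matrix game. The optimizer's gain, the learner's overspending, and the learner's regret are then bounded by three linear functionals of a single error vector. The only outside results we use are the duality and polynomial-time solvability of linear programs.
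\end{abstract}

\section{Introduction}

An agent that delegates its decisions to a learning algorithm may face an \emph{optimizer} who knows the algorithm and steers it. When there are no budgets, low swap regret is a sufficient defense: the optimizer then gains almost nothing over its Stackelberg value~\cite{DSS19}. Once the learner has a budget for the whole horizon, this defense is unavailable, since even ordinary regret can be forced to grow linearly~\cite{MTY09,ISSS22}.

Fikioris, Sivan, and Tardos~\cite{FST26b} proved that two guarantees survive, and that one efficient learner has both. The first is \emph{non-manipulability}: the optimizer cannot do much better than its Budgeted Stackelberg Equilibrium value $\BSE$. The second is \emph{low interval stochastic regret}: the learner nearly best responds on each stretch of i.i.d.\ play. Their proof, the only one we know of, runs through calibration. Budgeted best responses are discontinuous in the forecast, so the forecaster plays an infinite game with discontinuous payoffs, which an inner learning process solves approximately in every round. Yet neither guarantee mentions forecasts, which suggests a question:
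\begin{quote}\itshape
Can both guarantees be obtained directly from the minimax theorem for finite games?
\end{quote}

\paragraph{Our results}
They can. Suppose the game lasts $T$ rounds, the learner has $n$ actions and budget $\rho T$, and the optimizer has $\nO$ actions. After each round the learner sees only the utilities and costs that its own actions would have had. Let $K\le\nO$ be the number of distinct such observations. We prove the main theorem of~\cite{FST26b} (their Theorem~1.1, formally Theorems~6.7 and~7.2) using a different learner.

\begin{theorem}[Summary of Theorems~\ref{thm:main} and~\ref{thm:budgeted}]\label{thm:intro}
One learning algorithm, which always stays within budget and takes $\mathrm{poly}(T,n)$ time per round, has both of the following properties in every budgeted game.
\begin{enumerate}
\item \emph{Non-manipulability.} Every adaptive optimizer has expected total utility at most
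\[
\BSE\cdot T+O\Big(\big(\sqrt K\,n+\sqrt n/\rho\big)\big(\sqrt T+K\big)\Big).
\]
For an optimizer with budget $\rO T$, this holds with its two-phase $\BSE$ value and the error term multiplied by $1/\rO$.
\item \emph{Low interval stochastic regret.} If the optimizer plays i.i.d.\ on each of $S$ intervals that partition the horizon, the learner's expected regret on each interval is $O(\sqrt{SnT}/\rho)$.
\end{enumerate}
\end{theorem}

The hidden constants are absolute, so the second bound does not depend on $K$ or $\nO$. The learner knows only $T$, $n$, $\rho$, and a zero-cost action.

\subsection{Comparison With the Calibration Proof}

\paragraph{What is removed}
Table~\ref{tab:compare} lists the parts of~\cite{FST26b} that our proof does without. Most importantly, the best-response map does not appear in the game that we solve. It is evaluated once, after the game has been solved, so its discontinuities play no role.

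\paragraph{What is kept}
Four ideas come from~\cite{FST26b}: encoding a mixing weight by a step function and pairing it with the slope of the optimizer's best payoff; weighting costs by the dual variable; comparing a stationary distribution with its empirical version; and relaxing the optimizer's budget with a multiplier. We prove everything we need about them.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.17\textwidth}p{0.40\textwidth}p{0.33\textwidth}}
\hline
& \cite{FST26b} & This paper\\
\hline
Game in a round & Infinite, with discontinuous payoffs & Finite, with integer payoffs\\
Solved by & Up to $50T^3$ gradient steps, each with a best response, and a regret analysis & One linear program\\
Error vector & $L^2$ functions and a Euclidean part & Euclidean\\
Probability & Doob's maximal inequality (twice) and a three-term drift decomposition & Variance of a sum\\
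\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Our Techniques}

The rule of Bernstein and Shimkin~\cite{BS15} applies to a finite game with vector payoffs $r$ and any map $f\mapsto a(f)$ from opponent distributions to responses. It keeps the total payoff within $O(\sqrt T)$ of a sum of \emph{targets} $r(f_t,a(f_t))$. So any linear inequality that holds at all targets nearly holds for the actual play. Three obstacles stand between this rule and Theorem~\ref{thm:intro}.

\paragraph{1.\ The learner's optimal value is not convex}
Averaging targets therefore does not give the optimal value against the average distribution. We let the learner choose a multiplier $\lambda$ together with its mixed action. The multiplier has no effect on the real game. But weak duality, applied to any fixed comparator, now becomes a \emph{linear} inequality that holds at every target, and it gives the regret bound.

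\paragraph{2.\ The optimizer's actions are hidden}
Actions that look alike to the learner may pay the optimizer differently. The step encoding of~\cite{FST26b} makes the best of these payoffs linear in $r$. Its norm does not grow when the mixing weight is put on a fine grid, so we use spacing $1/T$ and get a finite game at a negligible price.

\paragraph{3.\ The possible observations are unknown}
We use only those seen so far. A single drift inequality charges each round for how far its observation lies from their convex hull, and both the adversarial and the stochastic bound follow from it.

\subsection{Related Work}

\paragraph{Optimizers against learners}
The study of manipulating learners goes back to~\cite{BMSW18,DSS19}, and its connection with swap regret is developed in~\cite{MMSS22,ACMMSS25}. The Budgeted Stackelberg Equilibrium was introduced in~\cite{FST26a}, where it is applied to auctions. The paper~\cite{FST26b} also compares weak and strong versions of this equilibrium; we do not revisit those results.

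\paragraph{Response-based approachability}
The minimax step and potential argument in Lemma~\ref{lem:drift} are due to~\cite{BS15}, building on~\cite{Bla56}. Anagnostides et al.~\cite{AFFLS26} use that rule, including a version with nonlinear features of the action, for swap regret and non-manipulability without budgets. Theirs is the algorithm closest to ours. Collina et al.~\cite{CFLW26} use a related rule for several learners. Opportunistic approachability~\cite{BMS14,MMOSZ26} adapts to an unknown set of opponent actions, and~\cite{MMOSZ26} analyze, in low dimension, the strategy of guarding against the convex hull of past actions.

\paragraph{Learning with budgets}
Against an adversary, a constrained learner can attain the convex envelope of its optimal value~\cite{MTY09}, and can do so efficiently~\cite{BS15}. Playing a multiplier alongside an action, and stopping when the budget is spent, are standard in bandits with knapsacks~\cite{BKS18,ISSS22}.

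\section{Model and Definitions}\label{sec:model}

We use the model of~\cite{FST26b}. A game consists of matrices $\UO,\CO,\UL,\CL\in[0,1]^{\nO\times n}$, the utilities and costs of the optimizer and the learner. In round $t\in[T]$ the players simultaneously choose $i_t\in[\nO]$ and $j_t\in[n]$. The optimizer's choice may depend arbitrarily on the \emph{past}, meaning rounds $1,\dots,t-1$. The learner's total cost may not exceed $\rho T$, where $\rho\in(0,1]$. Each player has a \emph{null action} whose cost is always zero. The optimizer has no budget until Section~\ref{sec:budgeted}.

\paragraph{Outcomes}
The \emph{outcome} of action $i$ is the pair $k=(u_k,c_k)=(\UL[i,:],\CL[i,:])$. After round $t$ the learner observes the outcome $k_t$ of $i_t$. Let $\cK$ be the set of all outcomes, $K=|\cK|$, and $\cK_t=\{k_1,\dots,k_t\}$. We identify an outcome with its point mass, and for $f\in\Delta(\cK)$ we write $u_f,c_f$ for the averages of $u_k,c_k$ under $f$. All norms are Euclidean.

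\paragraph{Best responses and the equilibrium value}
Let $\BR(f)$ be the set of maximizers of $u_f^\top y$ over $y\in\Delta_n$ with $c_f^\top y\le\rho$. The Lagrangian of this program is
\[
\Lambda_f(y,\lambda)=u_f^\top y+\lambda(\rho-c_f^\top y).
\]
A mixed strategy $x\in\Delta_{\nO}$ induces a distribution $f$ on outcomes, and we write $\BR(x)=\BR(f)$. For a matrix $M\in[0,1]^{\nO\times n}$, put
\[
\val(M)=\sup\{x^\top My:\ x\in\Delta_{\nO},\ y\in\BR(x)\},
\qquad\text{and}\qquad \BSE=\val(\UO).
\]

\paragraph{Stochastic regret}
An interval $\cI\subseteq[T]$ is \emph{stationary} if, for some fixed $x$, each $i_t$ with $t\in\cI$ is drawn from $x$ independently of the past. The \emph{regret} on $\cI$ is
$|\cI|\,x^\top\UL y^\star-\E\sum_{t\in\cI}\UL[i_t,j_t]$, where $y^\star\in\BR(x)$.

\section{A Learner That Solves One Matrix Game per Round}\label{sec:algo}

\paragraph{Lifted actions}
Let $G=\{0,\frac1T,\dots,1\}$ and $A=[n]^2\times G\times G$. A lifted action $a=(J,q,b)\in A$, with $J=(j,j')$, stands for the mixed action and multiplier
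\[
y_a=qe_j+(1-q)e_{j'},\qquad \lambda_a=b/\rho .
\]
The response to a distribution $f$ is an optimal primal--dual pair, rounded to $A$.

\begin{lemma}\label{lem:response}
For every $f\in\Delta(\cK)$ there are $y(f)\in\BR(f)$ and $a(f)\in A$, computable from $(u_f,c_f)$ in polynomial time, such that
\begin{align}
\big|v^\top(y_{a(f)}-y(f))\big|&\le 1/T &&\text{for all }v\in[0,1]^n,\label{eq:primal}\\
\Lambda_f(y,\lambda_{a(f)})&\le u_f^\top y(f)+1/(\rho T) &&\text{for all }y\in\Delta_n.\label{eq:dual}
\end{align}
\end{lemma}

\begin{proof}
The best-response program is feasible and has two constraints besides nonnegativity, so it has an optimum $y(f)=qe_j+(1-q)e_{j'}$. By duality, some $\lambda\ge0$ satisfies $\Lambda_f(y,\lambda)\le u_f^\top y(f)$ for all $y\in\Delta_n$. Taking $y$ to be the null action shows $\rho\lambda\le1$. Both optima can be found by enumerating pairs of actions. Round $q$ and $b=\rho\lambda$ down to $G$ to get $a(f)$. The inequalities follow from $|v_j-v_{j'}|\le1$ and $|\rho-c_f^\top y|\le1$.
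\end{proof}

\paragraph{The vector payoff}
For $k\in\cK$ and $a=(J,q,b)$, the vector $r(k,a)=(r^{\mathtt O}(k,a),r^{\mathtt L}(k,a))$ has two blocks. The first has a coordinate for each $(k',J',s)\in\cK\times[n]^2\times G$, and the second has $n+2$ coordinates:
\begin{align*}
r^{\mathtt O}_{k',J',s}(k,a)&=\omega_s\cdot\mathbf 1[k'=k,\ J'=J,\ s\le q],
\qquad\text{where $\omega_0=1$ and $\omega_s=T^{-1/2}$ for $s>0$,}\\
r^{\mathtt L}(k,a)&=\frac1{2\sqrt n}\Big(u_k^\top y_a,\ \ c_k^\top y_a,\ \ \rho\Lambda_k(e_1,\lambda_a),\ \dots,\ \rho\Lambda_k(e_n,\lambda_a)\Big).
\end{align*}
We extend $r$ bilinearly to distributions on $\cK$ and $A$. Since $\rho\Lambda_k(e_j,\lambda_a)=\rho u_k[j]+b(\rho-c_k[j])$ lies in $[-1,2]$, we have $\norm{r(k,a)}^2\le(1+q)+\frac{2+4n}{4n}\le4$. Thus $\norm{r}\le2$ everywhere.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Response-Based Learner}\label{alg}
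$Z_0=0$\;
\For{$t=1,\dots,T$}{
\eIf(\tcp*[f]{non-active round}){$t=1$ or the cost so far exceeds $\rho T-1$}{
Play the null action, observe $k_t$, and set $Z_t=Z_{t-1}$\;
}(\tcp*[f]{active round}){
Compute an equilibrium $(f_t,p_t)$ of the zero-sum game in which the maximizer picks $k\in\cK_{t-1}$, the minimizer picks $a\in A$, and the payoff is $\lfloor\ip{Z_{t-1}}{r(k,a)}\rfloor$\;
Draw $a\sim p_t$, play $j_t\sim y_a$, and observe $k_t$\;
Set $Z_t=Z_{t-1}+r(k_t,p_t)-r(f_t,a(f_t))$\;
}}
\end{algorithm}

Algorithm~\ref{alg} is the learner. Let $\cT$ be its set of active rounds and $N=T-|\cT|$. The past determines whether $t\in\cT$, and it determines $f_t$ and $p_t$. We call $Z_t$ the \emph{tracking error} and put
\[
D=\max_{t\le T}\big(\E\norm{Z_t}^2\big)^{1/2}.
\]

\paragraph{Tests}
A \emph{test} is a function $h(k,a)=\ip{\theta}{r(k,a)}$ for a fixed vector $\theta$, again extended bilinearly. It has \emph{level} $\beta$ if $h(f,a(f))\le\beta$ for every $f\in\Delta(\cK)$. In that case $h(k_t,p_t)-\beta\le\ip{\theta}{Z_t-Z_{t-1}}$ in every active round. Summing over an interval $\cI=\{t_1+1,\dots,t_2\}$ gives, on every path,
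\begin{equation}\label{eq:test}
\sum_{t\in\cI\cap\cT}\big(h(k_t,p_t)-\beta\big)\ \le\ \norm\theta\,\big(\norm{Z_{t_1}}+\norm{Z_{t_2}}\big).
\end{equation}
Sections~\ref{sec:manip} and~\ref{sec:regret} apply~\eqref{eq:test} to three tests, and Section~\ref{sec:error} bounds $D$.

\section{Small Tracking Error Implies Non-manipulability}\label{sec:manip}

We allow an arbitrary payoff matrix, which will also cover budgeted optimizers.

\begin{theorem}\label{thm:manip}
For every $M\in[0,1]^{\nO\times n}$ and every optimizer,
\[
\E\sum_{t=1}^TM[i_t,j_t]\ \le\ \val(M)\,T+1+\sqrt{2K}\,nD+\E N .
\]
\end{theorem}

The test is the largest payoff consistent with the observed outcome.

\begin{proof}
For $a=(J,q,b)$, let $g(k,J,q)$ be the maximum of $M[i,:]\,y_a$ over the actions $i$ with outcome $k$. It lies in $[0,1]$ and is $1$-Lipschitz in $q$. Let $\theta$ vanish on the second block, and on the first put
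\[
\theta_{k,J,0}=g(k,J,0),\qquad
\theta_{k,J,s}=\sqrt T\,\big(g(k,J,s)-g(k,J,s-\tfrac1T)\big)\quad(s>0).
\]
By telescoping, $h(k,a)=\ip\theta{r(k,a)}$ equals $g(k,J,q)$. The entries with $s>0$ have absolute value at most $T^{-1/2}$, so $\norm\theta^2\le2Kn^2$.

To find the level, fix $f$. For each $k$, put mass $f_k$ on an action with outcome $k$ that attains the maximum in $h(k,a(f))$. The resulting strategy $x$ induces $f$, so $y(f)\in\BR(x)$. By~\eqref{eq:primal},
\[
h(f,a(f))=x^\top My_{a(f)}\le x^\top My(f)+1/T\le\val(M)+1/T .
\]
In an active round, the mean of $M[i_t,j_t]$ given the past and $i_t$ is at most $h(k_t,p_t)$. A non-active round pays at most $1$. Now apply~\eqref{eq:test} with $\cI=[T]$ and take expectations.
\end{proof}

\section{Small Tracking Error Implies Low Stochastic Regret}\label{sec:regret}

The second test is the learner's cost. It shows that the budget lasts almost to the end.

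\begin{lemma}\label{lem:null}
Against every optimizer, $\E N\le(2+\sqrt T+2\sqrt n\,D)/\rho$.
\end{lemma}

\begin{proof}
The test $h(k,a)=c_k^\top y_a$ has $\norm\theta=2\sqrt n$, and it has level $\rho+1/T$ by~\eqref{eq:primal}. Let $C$ be the learner's total cost and $W=C-\sum_{t\in\cT}h(k_t,p_t)$. By~\eqref{eq:test},
\begin{equation}\label{eq:Y}
C-\rho|\cT|+1\ \le\ Y:=2+|W|+2\sqrt n\,\norm{Z_T}.
\end{equation}
If $N\ge2$, then $C>\rho T-1$, so $\rho N=\rho T-\rho|\cT|\le Y$. If $N=1$, then $\rho N\le Y$ trivially. Finally, $W$ is a sum of $T$ martingale differences in $[-1,1]$, so $\E W^2\le T$. Hence $\E Y\le(\E Y^2)^{1/2}\le2+\sqrt T+2\sqrt n\,D$.
\end{proof}

The third test compares the learner's utility with the Lagrangian of the comparator, evaluated at the learner's own multiplier.

\begin{theorem}\label{thm:regret}
The regret on any stationary interval $\cI$ is at most $(4+\sqrt T+8\sqrt n\,D)/\rho$.
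\end{theorem}

\begin{proof}
Let $f^\star$ be the distribution of outcomes on $\cI$, let $y^\star\in\BR(f^\star)$, and let $V=u_{f^\star}^\top y^\star$. Define
\[
h(k,a)=\Lambda_k(y^\star,\lambda_a)-u_k^\top y_a .
\]
Since $\Lambda_k(y^\star,\lambda)=\sum_jy^\star_j\Lambda_k(e_j,\lambda)$, this is the test with $\theta=2\sqrt n\,(-1,0,y^\star/\rho)$ on the second block and zero on the first. So $\norm\theta\le3\sqrt n/\rho$. By~\eqref{eq:dual} and~\eqref{eq:primal}, it has level $2/(\rho T)$.

Because $y^\star$ is feasible for $f^\star$, we have $\Lambda_{f^\star}(y^\star,\lambda)\ge V$ for every $\lambda\ge0$. In an active round of $\cI$, the past fixes $p_t$ while $k_t\sim f^\star$. Therefore
\[
\E[h(k_t,p_t)\mid\text{past}]\ \ge\ V-\E[\UL[i_t,j_t]\mid\text{past}].
\]
By~\eqref{eq:test}, the active rounds contribute at most $(2+6\sqrt n\,D)/\rho$ to the regret. The other rounds contribute at most $\E N$, which Lemma~\ref{lem:null} bounds.
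\end{proof}

\section{Bounding the Tracking Error}\label{sec:error}

The equilibrium property controls the growth of $Z_t$, up to the difference between $k_t$ and any mixture of earlier outcomes.

\begin{lemma}\label{lem:drift}
In every active round $t$, for every $w\in\Delta(\cK_{t-1})$,
\[
\norm{Z_t}^2\le\norm{Z_{t-1}}^2+2\ip{Z_{t-1}}{r(k_t,p_t)-r(w,p_t)}+18 .
\]
\end{lemma}

\begin{proof}
In the rounded game, the payoff of $(w,p_t)$ is at most the value, and the payoff of $(f_t,a(f_t))$ is at least the value. Rounding lowers each payoff by less than $1$, so
\[
\ip{Z_{t-1}}{r(w,p_t)}\le\ip{Z_{t-1}}{r(f_t,a(f_t))}+1 .
\]
Expand $\norm{Z_t}^2$, and use this inequality and $\norm{Z_t-Z_{t-1}}^2\le16$.
\end{proof}

\begin{lemma}\label{lem:D}
Against every optimizer, $D\le5\sqrt T+8K$. If $[T]$ is partitioned into $S$ stationary intervals, then $D\le21\sqrt{ST}$.
\end{lemma}

Both bounds come from Lemma~\ref{lem:drift}. We take $w=k_t$ whenever possible for the first, and an empirical distribution for the second.

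\begin{proof}
For nonnegative numbers $z_t,d_t$ with $z_0=0$,
\begin{equation}\label{eq:rec}
z_t^2\le z_{t-1}^2+2d_tz_{t-1}+18\ \text{ for all }t\in[T]
\quad\Longrightarrow\quad
\max_tz_t\le5\sqrt T+2\sum_td_t .
\end{equation}
Indeed, summing shows that $z=\max_t z_t$ satisfies $z^2\le2z\sum_td_t+18T$.

\emph{Any optimizer.} If $k_t\in\cK_{t-1}$, take $w=k_t$ and $d_t=0$. Otherwise take any $w$ and $d_t=4$, which happens at most $K$ times. By Lemma~\ref{lem:drift} and $\norm r\le2$, the hypothesis of~\eqref{eq:rec} holds for $z_t=\norm{Z_t}$ on every path. (It is trivial in non-active rounds.) This gives the first bound.

\emph{Stationary intervals.} Define the linear map $\phi(f)=(\sqrt2\,f,\ u_f/\sqrt n,\ c_f/\sqrt n)$, which has $\norm{\phi(f)}\le2$ on $\Delta(\cK)$. For all $f,w\in\Delta(\cK)$ and $a=(J,q,b)$,
\begin{equation}\label{eq:lip}
\norm{r(f,a)-r(w,a)}\le\norm{\phi(f)-\phi(w)} .
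\end{equation}
To check this, put $\delta_u=u_f-u_w$ and $\delta_c=c_f-c_w$. The first block of the difference has squared norm $(1+q)\norm{f-w}^2\le2\norm{f-w}^2$. The second block is $\frac1{2\sqrt n}(\delta_u^\top y_a,\ \delta_c^\top y_a,\ \rho\delta_u-b\delta_c)$, with squared norm at most $\frac3{4n}(\norm{\delta_u}^2+\norm{\delta_c}^2)$. By convexity, \eqref{eq:lip} also holds with a distribution $p$ in place of $a$.

Let $t\ge2$ be the $\ell$-th round of an interval with outcome distribution $f^\star$. Let $w_t$ be the empirical distribution of the $\ell-1$ earlier outcomes of this interval, or $w_t=k_1$ if $\ell=1$. Then $w_t\in\Delta(\cK_{t-1})$ is determined by the past. Put $\varepsilon_t=\norm{\phi(f^\star)-\phi(w_t)}$. For $\ell\ge2$, the vector $\phi(w_t)$ is an average of $\ell-1$ independent vectors with mean $\phi(f^\star)$ and norm at most $2$, so $\E\varepsilon_t^2\le4/(\ell-1)$. For $\ell=1$ we have $\varepsilon_t\le4$. In both cases $\E\varepsilon_t^2\le16/\ell$.

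Given the past, $r(k_t,p_t)$ has mean $r(f^\star,p_t)$. So Lemma~\ref{lem:drift} and~\eqref{eq:lip} give
\[
\E\big[\norm{Z_t}^2\mid\text{past}\big]\le\norm{Z_{t-1}}^2+2\varepsilon_t\norm{Z_{t-1}}+18,
\]
which is also true in non-active rounds. Take expectations and apply Cauchy--Schwarz. The hypothesis of~\eqref{eq:rec} then holds with $z_t=(\E\norm{Z_t}^2)^{1/2}$ and $d_t=4/\sqrt\ell$. Summing over the $S$ intervals, $\sum_td_t\le\sum_{\cI}8\sqrt{|\cI|}\le8\sqrt{ST}$, which gives the second bound.
\end{proof}

\subsection{The Main Guarantees}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} spends at most $\rho T$ on every path and runs in time $\mathrm{poly}(T,n)$. Moreover:
\begin{enumerate}
\item For every optimizer and every $M\in[0,1]^{\nO\times n}$, in particular for $M=\UO$,
\[
\E\sum_{t=1}^TM[i_t,j_t]\le\val(M)\,T+\cE,
\qquad\text{where}\quad
\cE=O\Big(\big(\sqrt K\,n+\sqrt n/\rho\big)\big(\sqrt T+K\big)\Big).
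\]
\item If $[T]$ is partitioned into $S$ stationary intervals, the regret on each is $O(\sqrt{SnT}/\rho)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only active rounds cost anything, and each starts with at least one unit of budget left. Part~1 follows from Theorem~\ref{thm:manip}, Lemma~\ref{lem:null}, and the first bound of Lemma~\ref{lem:D}. Part~2 follows from Theorem~\ref{thm:regret} and the second bound of Lemma~\ref{lem:D}.

The vector $Z_t$ vanishes on the coordinates of unseen outcomes, so it is stored in $O(n^2T^2)$ numbers without knowledge of $\cK$. Each game has fewer than $T$ rows and $n^2(T+1)^2$ columns. Its payoffs are integers of absolute value at most $8T$, since $\norm{Z_{t-1}}\le4T$. Linear programming therefore solves it in $\mathrm{poly}(T,n)$ time~\cite{Kha79}, and the rest of the round takes polynomially many arithmetic operations. For rational data the bit lengths also stay polynomial: $(f_t,p_t)$ solves an integer-coefficient program of polynomial size, and the factors $T^{-1/2}$ and $1/(2\sqrt n)$ enter the payoffs only through their squares.
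\end{proof}

\section{Optimizers With a Budget}\label{sec:budgeted}

Now let the optimizer have budget $\rO T$, with $\rO\in(0,1]$. Consider its cost--utility pairs
\[
P=\{(x^\top\CO y,\ x^\top\UO y):\ x\in\Delta_{\nO},\ y\in\BR(x)\}.
\]
The \emph{two-phase} value $\BSE$ is the largest utility of a convex combination of two points of $P$ whose cost is at most $\rO$~\cite{FST26a,FST26b}.

\begin{theorem}\label{thm:budgeted}
If an optimizer has expected total cost at most $\rO T$ against Algorithm~\ref{alg}, then its expected total utility is at most $\BSE\cdot T+(1+1/\rO)\,\cE$.
\end{theorem}

We find a line through $(\rO,\BSE)$ that lies above $P$, and use its slope to price the optimizer's cost.

\begin{proof}
Points $(c,u)\in P$ with $c\le\rO$ have $u\le\BSE$. Let
\[
\mu=\inf\Big\{\frac{\BSE-u}{\rO-c}:\ (c,u)\in P,\ c<\rO\Big\}.
\]
The null action gives a point with $c=0$, so $0\le\mu\le1/\rO$. We claim that
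\begin{equation}\label{eq:line}
u\le\BSE+\mu(c-\rO)\qquad\text{for all }(c,u)\in P .
\end{equation}
For $c\le\rO$ this is immediate. For $c>\rO$, take any $(c',u')\in P$ with $c'<\rO$. The mixture of the two points that costs $\rO$ has utility at most $\BSE$, which rearranges to $\frac{u-\BSE}{c-\rO}\le\frac{\BSE-u'}{\rO-c'}$. Taking the infimum proves~\eqref{eq:line}.

Let $M[i,j]=\big(\UO[i,j]+\mu(1-\CO[i,j])\big)/(1+\mu)\in[0,1]$. By~\eqref{eq:line}, $(1+\mu)\val(M)\le\BSE+\mu(1-\rO)$. Part~1 of Theorem~\ref{thm:main} then gives
\[
\E\sum_t\UO[i_t,j_t]\le\BSE\cdot T+\mu\Big(\E\sum_t\CO[i_t,j_t]-\rO T\Big)+(1+\mu)\,\cE,
\]
and the middle term is at most zero.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:budgeted} together prove Theorem~\ref{thm:intro}.

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI model. It has not been independently refereed.

\appendix
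\section{Spending at a Steady Pace}

The learner of~\cite{FST26b} has a property that their theorem does not state: it spends at most $\rho t$ in the first $t$ rounds, for every $t$. Ours has it too if, following them, we replace the threshold $\rho T-1$ in Algorithm~\ref{alg} by $\rho t-1$. All guarantees are preserved up to a factor of two.

Apart from Lemma~\ref{lem:null}, the analysis applies to any rule that decides from the past which rounds after the first are active. So do~\eqref{eq:Y} and the bound $(\E Y^2)^{1/2}\le B:=2+\sqrt T+2\sqrt n\,\bar D$, where $\bar D$ is the applicable upper bound from Lemma~\ref{lem:D}. It remains to bound $\E N$ under the paced rule.

Fix $m\ge2$. Consider the truncated learner that follows the paced rule up to its $m$-th non-active round $\sigma$ and is non-active afterwards. The two learners agree through round $\sigma$. If the paced learner has $N\ge m$, then the truncated one has $C>\rho\sigma-1=\rho(|\cT|+m)-1$, and so $Y>\rho m$ by~\eqref{eq:Y}. Markov's inequality gives $\Pr[N\ge m]\le(B/(\rho m))^2$. This is also true for $m=1$, since $B\ge\rho$. Hence
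\[
\E N\le\sum_{m\ge1}\min\Big\{1,\frac{B^2}{\rho^2m^2}\Big\}\le\int_0^\infty\min\Big\{1,\frac{B^2}{\rho^2s^2}\Big\}\,ds=\frac{2B}{\rho}.
\]

\end{document}
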